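# Non-integrability and Absence of Level Repulsion in the Quantum periodic Toda Lattice with Balanced Loss-Gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum periodic Toda lattice with balanced loss-gain and velocity mediated coupling. Numerical work on three particles has suggested integrability below a critical loss-gain strength and Wigner-Dyson statistics above it. We prove that, for every $N\ge3$ and every non-zero strength, the Hamiltonian and the generalized momentum generate all differential operators commuting with both. Thus the missing third integral does not exist. For three particles, we show that asymptotically all levels nevertheless obey a torus quantization rule at every strength, with an explicit Zeeman-type shift. Their pair correlation, averaged over any interval of strengths, tends to the Poisson one at high energy. The averaged fraction of level spacings below $s$ is bounded above and below linearly in $s$. Consequently, the Wigner-Dyson law fails in the high-energy limit for almost every loss-gain strength.

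## I. Introduction

The Toda lattice [1] is one of the few interacting many-particle systems that are integrable both classically [2] and after quantization [3]. Its deformations are therefore a natural testing ground for the link between integrability and spectral statistics. Generic integrable systems are expected to have Poisson statistics [4], while chaotic ones are expected to show the level repulsion of random matrices [5].

One such deformation is Balanced Loss-Gain (BLG), in which the damping of some degrees of freedom is compensated by the amplification of others [6]. Roy and Ghosh [7] introduced a Hamiltonian three-particle Toda lattice with BLG and Velocity Mediated Coupling (VMC). They found two integrals of motion and observed chaos numerically for loss-gain strength $|\gamma|>3/2$. Ghosh and Ghosh [8] quantized the model and computed a crossover from Poisson to Wigner-Dyson statistics near the same value, which they interpreted as a transition from integrability to chaos. They left open the third integral, the case $N>3$, and a semi-classical description.

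The rigorous results known to us do not cover this model. Kozlov and Treshchev [9] analysed classical and quantum integrals for exponential potentials without a vector potential. Recent classical results concern gyroscopic systems with potentials built from homogeneous terms [10], deformations of the Toda pair potential [11], and confined rods [12].

On the spectral side, Poisson pair correlation has been proved for flat tori [13], three-dimensional boxes [14] and the three-particle Sutherland model [15], under generic or Diophantine conditions. Zelditch [16] obtained it for quantum maps by averaging over a parameter, an idea that we use as well. All of these systems are integrable.

This article addresses the three questions of Ref. [8] analytically. We show that there is no additional quantum integral for any $\gamma\ne0$ and any $N\ge3$. We then construct asymptotically all highly excited levels of the three-particle system and show that they do not repel on the scale of the mean spacing, however large $\gamma$ is. Neither property changes at a non-zero critical strength. To our knowledge, this is the first Schrödinger operator for which both non-integrability and an averaged Poisson pair correlation have been established.

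Integrals of motion are treated in Sec. II. The three-particle spectrum is the subject of Sec. III, with the classical limit $\gamma=0$ in Sec. III.A and the general quantum problem in Sec. III.B. Sec. IV discusses the scope of the results.

## II. Periodic Toda lattice with N particles

We consider

$$H=\sum_{i<j}\Pi_i\Pi_j-\frac ab\sum_{j=1}^N e^{b(q_{j+1}-q_j)},\qquad \Pi=p+\frac\gamma4Sq, \tag{1}$$

where $S_{ij}=\operatorname{sgn}(j-i)$, $q_{N+1}=q_1$, $\hbar=1$, and products are symmetrized. For $N=3$ this is the Hamiltonian of Refs. [7,8] up to a constant. Let $\mathbf 1=(1,\dots,1)$ and $g=S\mathbf 1$, so that $g_j=N+1-2j$. Particle $j$ has damping coefficient $\gamma g_j/2$, and these coefficients sum to zero. We take $a/b>0$, as required for bound states, and scale the coordinates so that $b=1$.

The generalized momentum $\widehat\Pi=2\sum_jp_j+\frac\gamma2g\cdot q$ commutes with $H$. Write $q=x+X\mathbf 1$, with $x$ in the hyperplane $\mathfrak a=\{\sum_jx_j=0\}$. The functions $\exp[\frac i2X(k-\frac\gamma2g\cdot x)]\phi(x)$ have $\widehat\Pi=k$, and $-H$ acts on $\phi$ as

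$$H_{\rm eff}=\frac12|p+Bx|^2+V_{\rm eff},\qquad V_{\rm eff}=a\sum_je^{\alpha_j\cdot x}-\frac{N-1}{8N}(k-\gamma g\cdot x)^2. \tag{2}$$

Here $\alpha_j\cdot x=x_{j+1}-x_j$, and $B$ is the compression of $\frac\gamma4S$ to $\mathfrak a$. It is antisymmetric, and it is non-zero for $\gamma\neq0$ because $\alpha_1\cdot S\alpha_2=1$. For $N=3$, Eq. (2) is the effective Hamiltonian of Ref. [8], up to the sign of $k$.

**Theorem 1.** *Let $N\ge3$, $\gamma\ne0$ and $k\in\mathbb R$. Every differential operator with smooth coefficients that commutes with $H_{\rm eff}$ is a polynomial in $H_{\rm eff}$. Every such operator that commutes with $H$ and $\widehat\Pi$ is a polynomial in $H$ and $\widehat\Pi$.*

### A. Structure of an integral of motion

Let $Q(x,v)$ be the Weyl symbol of a commuting operator of order $m$, expressed through $v=p+Bx$. Since the kinetic term is quadratic, commutation is equivalent to

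$$(v\cdot\partial_x+2Bv\cdot\partial_v)Q=\partial_xV_{\rm eff}\cdot\partial_vQ+\sum_{|\beta|\ge3}c_\beta\,\partial_x^\beta V_{\rm eff}\,\partial_v^\beta Q, \tag{3}$$

where the $c_\beta$ are the constants of the Moyal bracket. Let $Q_l$ be the part of $Q$ of degree $l$ in $v$. Eq. (3) expresses $v\cdot\partial_xQ_l$ through $Q_{l+1},Q_{l+2},\dots$, and the exponentials multiply only $Q_{l+2}$ and higher terms.

The operator $v\cdot\partial_x$ is injective on polynomials of bidegree $(l+1,l)$ in $(x,v)$. Indeed, its adjoint in the Fock inner product is $x\cdot\partial_v$, and $[x\cdot\partial_v,v\cdot\partial_x]=1$ on that space. Apply this to the Taylor expansion at an arbitrary point. The derivatives of order $l+1$ of the coefficients of $Q_l$ are then fixed linear combinations of derivatives of the coefficients of $v\cdot\partial_xQ_l$. Downward induction on $l$ gives

$$Q_l=\sum_\mu e^{\mu\cdot x}Q_{l,\mu}(x,v), \tag{4}$$

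where the $Q_{l,\mu}$ are polynomials and each $\mu$ is a sum of at most $(m-l)/2$ of the $\alpha_j$, the empty sum included. In particular, $\sigma=Q_m$ and $\tau=Q_{m-1}$ are polynomials.

In the spirit of Ref. [9], we now isolate one bond $\alpha=\alpha_j$. Put

$$F=\sum_{r\ge0}e^{r\alpha\cdot x}Q_{m-2r,\,r\alpha},\qquad G=\sum_{r\ge0}e^{r\alpha\cdot x}Q_{m-1-2r,\,r\alpha}. \tag{5}$$

The $\alpha_i$ are distinct and of equal length. Hence $r\alpha$ is not a sum of fewer than $r$ of them, and it is a sum of $r$ of them in only one way. Collect in Eq. (3) the terms with exponent $r\alpha$ and degree $m+1-2r$ or $m-2r$. By Eq. (4), the other bonds, the polynomial potential and the terms with $|\beta|\ge3$ do not contribute. We obtain

$$YF=0,\qquad YG=-2Bv\cdot\partial_vF,\qquad Y=v\cdot\partial_x-ae^{\alpha\cdot x}\alpha\cdot\partial_v. \tag{6}$$

### B. Two-body collisions

The vector field $Y$ describes a single classical collision. Let the incoming velocity $v$ satisfy $\kappa=\alpha\cdot v>0$, and choose any $y$ with $\alpha\cdot y=\log(\kappa^2/a)$. A trajectory of $Y$ is

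$$x(t)=y+tv-\alpha\log(1+e^{\kappa t}),\qquad v(t)=v-\kappa z\alpha,\qquad ae^{\alpha\cdot x(t)}=\kappa^2z(1-z), \tag{7}$$

where $z=e^{\kappa t}/(1+e^{\kappa t})$. It approaches $y+tv$ as $t\to-\infty$ and $y+tv^*$ as $t\to+\infty$, exponentially fast. Here $v^*=v-\kappa\alpha$ is $v$ with components $j$ and $j+1$ exchanged.

Since $F$ is conserved and $v\cdot\partial_x\sigma=0$, we have $\sigma(y,v)=\sigma(y,v^*)$. The logarithm is transcendental, so a polynomial identity valid for $\alpha\cdot y=\log(\kappa^2/a)$ is valid for all $(y,v)$. Both $v\cdot\partial_x\sigma$ and $v^*\cdot\partial_x\sigma$ therefore vanish, which gives $\alpha\cdot\partial_x\sigma=0$. This holds for every bond. Thus $\sigma$ is a symmetric polynomial in $v$ alone.

Next, $YF=0$ reads

$$(r\,\alpha\cdot v+v\cdot\partial_x)Q_{m-2r,r\alpha}=a\,\alpha\cdot\partial_vQ_{m-2r+2,(r-1)\alpha}.$$

Comparing the terms of highest degree in $x$ shows inductively that these coefficients are independent of $x$. Along the trajectory (7), $-2Bv\cdot\partial_vF$ is consequently a polynomial $R(z,v)$ that does not involve $y$.

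The function $G$ equals $\tau(y,v)+tR(0,v)+o(1)$ as $t\to-\infty$, and $\tau(y,v^*)+tR(1,v)+o(1)$ as $t\to+\infty$. Integrating $\dot G=R$ over $[-T,T]$ and using $\int_{-T}^Tz\,dt=T$, we find

$$\kappa\,[\tau(y,v^*)-\tau(y,v)]=\int_0^1\frac{R(z,v)-(1-z)R(0,v)-zR(1,v)}{z(1-z)}\,dz. \tag{8}$$

The right side is a polynomial in $v$. By transcendence again, Eq. (8) holds for all $y$. Differentiating in $y$ shows that every component of $u(v)=\partial_x\tau(0,v)$ is a symmetric polynomial.

### C. Permutation symmetry

The part of Eq. (3) of degree $m$, evaluated at $x=0$, is

$$2Bv\cdot\partial_v\sigma=-u(v)\cdot v. \tag{9}$$

For $N\ge3$, the complexified spaces $\mathfrak a$ and $\wedge^2\mathfrak a$ are inequivalent irreducible representations of the permutation group, with Young diagrams $(N-1,1)$ and $(N-2,1,1)$ [17]. The right side of Eq. (9) lies in the isotypic component of $\mathfrak a$. The map $B'\mapsto B'v\cdot\partial_v\sigma$ on antisymmetric matrices commutes with permutations, so the left side lies in the isotypic component of $\wedge^2\mathfrak a$. Both sides must vanish.

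The kernel of this map is an invariant subspace containing $B\ne0$, so it contains every antisymmetric matrix. Hence $\sigma$ is rotation invariant: $m$ is even and $\sigma=c|v|^m$. Subtracting $c(2H_{\rm eff})^{m/2}$ lowers the order, and induction proves the first assertion.

For the second assertion, conjugate by $e^{i\gamma Xg\cdot x/4}$, which turns $\widehat\Pi$ into $-2i\partial_X$. An operator commuting with it is a polynomial in $k=\widehat\Pi$ whose coefficients are operators in $x$. The same induction applies, with each $c$ a polynomial in $k$. ∎

## III. Periodic Toda lattice with three particles

Let $N=3$, and fix $a>0$ and $k$. The potential $V_{\rm eff}$ is confining, so $H_{\rm eff}$ has discrete levels $E_1\le E_2\le\cdots$. Let $\mathcal N(E)$ be their staircase function, and define

$$\rho=\frac{3\sqrt3}{4\pi}\log^2\frac Ea,\qquad F_E(s)=\frac1{\rho E}\,\#\{j:\ E_{j+1}\le E,\ \rho\,(E_{j+1}-E_j)\le s\}. \tag{10}$$

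We shall see that $\rho$ is the mean level density. Since it varies only logarithmically, multiplication by $\rho$ is asymptotically the usual unfolding, and $F_E$ is the cumulative spacing distribution. Let $\Omega$ be any compact interval of positive length, and let $\langle\cdot\rangle$ denote the average over $\gamma\in\Omega$.

**Theorem 2.** *The following statements hold as $E\to\infty$.*

*(a) Uniformly for $\gamma\in\Omega$, $\mathcal N(E)\sim\rho E$. All but $o(\rho E)$ of the levels below $E$ are matched one-to-one, within $E^{-1/2}$, with the torus levels $\mu_n(\gamma)$ of Eq. (26). We call these levels regular.*

*(b) The regular levels have Poisson pair correlation on average: for every $s>0$,*

$$\frac1{\rho E}\Big\langle\#\{i<j\ \text{regular}:\ \rho\,(E_j-E_i)\le s\}\Big\rangle\longrightarrow s. \tag{11}$$

*(c) There is an absolute constant $c_0>0$ such that the full spectrum satisfies*

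$$c_0s\le\liminf\,\langle F_E(s)\rangle\le\limsup\,\langle F_E(s)\rangle\le s,\qquad 0<s\le1. \tag{12}$$

*In particular, the set of $\gamma$ for which $F_E$ converges to a Wigner-Dyson law has measure zero.*

Put $h=E^{-1/2}$, $\Lambda=3\log(E/a)$, $\xi=hp$ and $A_j=e^{\alpha_j\cdot x-\Lambda/3}$, with indices modulo three. Then

$$h^2H_{\rm eff}=\mathcal H+h\gamma W+h^2U,\qquad \mathcal H=\frac12|\xi|^2+V,\qquad W=-\frac1{12}\sum_j\xi_{j+2}\,\alpha_j\cdot x. \tag{13}$$

Here $V=\sum_jA_j$, and $U$ is a quadratic polynomial in $x$ with coefficients polynomial in $\gamma$. Below, $c$ and $C$ denote positive constants independent of $E$.

### A. A Limiting Case

We first study the classical Toda Hamiltonian $\mathcal H$ for large $\Lambda$. Its cubic integral $\mathcal H_3$ is defined by

$$P(z)=\prod_j(z-\xi_j)-\sum_jA_j(z-\xi_{j+2})=z^3-\mathcal Hz-\mathcal H_3. \tag{14}$$

For $\lambda\in\mathfrak a$ with $\lambda_1>\lambda_2>\lambda_3$, let $T_\lambda$ be the level set on which $P$ has the roots $\lambda_j$. Its energy is $\mathcal E=|\lambda|^2/2$. All estimates are uniform for $\lambda$ in a fixed compact convex subset of this chamber. On $T_\lambda$, the $\xi_j$ and $A_j$ are bounded and $x=O(\Lambda)$.

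**Separation of variables.** We use the Flaschka-McLaughlin variables [18] $y_1>y_2$ and $\phi_1,\phi_2$. For three particles they are the global coordinates given by

$$\xi_{1,2}=\frac{y_1+y_2}2\mp\frac{y_1-y_2}2\tanh\frac{\phi_1-\phi_2}2,\qquad \sqrt{A_1}=\frac{y_1-y_2}{2\cosh\frac{\phi_1-\phi_2}2},\qquad \frac{A_2}{A_3}=e^{\phi_1+\phi_2}. \tag{15}$$

Substitution gives $\xi\cdot dx=-y_1d\phi_1-y_2d\phi_2+d(\xi_2-\xi_1)$ and

$$P(y_i)=(-1)^i\,2e^{-\Lambda/2}\cosh\phi_i. \tag{16}$$

Thus $T_\lambda=\Gamma_1\times\Gamma_2$ is a Lagrangian torus, where $\Gamma_i$ is the closed curve (16) with $\lambda_{i+1}<y_i<\lambda_i$. The Liouville measure divided by $d\mathcal H\,d\mathcal H_3$ is

$$d\nu=(y_1-y_2)\,d\tau_1d\tau_2,\qquad d\tau_i=|d\phi_i/P'(y_i)|.$$

A bar will denote the average over $T_\lambda$ with respect to $\nu$.

The function defining $\Gamma_i$ has bounded derivatives there, and its squared gradient is $P'^2+P^2-4e^{-\Lambda}\ge c$. For $|\phi|\le\Lambda/2-C$, the curve consists of the two graphs

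$$y=\lambda_l+O(e^{|\phi|-\Lambda/2}),\qquad l=i,\ i+1.$$

The rest consists of two caps, each of bounded length and bounded measure $\tau_i$.

**Uniform geometry.** All derivatives of $\mathcal H$ and $\mathcal H_3$ in $(x,\xi)$ are polynomials in $(A,\xi)$, and so are bounded near $T_\lambda$. We claim that $|d\mathcal H\wedge d\mathcal H_3|\ge c$ for large $\Lambda$.

Otherwise, since $A_1A_2A_3=e^{-\Lambda}$, there is a limit point with, say, $A_1=0$, at which the two differentials are dependent. There $d\mathcal H\neq0$ because $\mathcal E>0$, so $dP(z)=0$ for some real $z$. Put $\zeta_j=z-\xi_j$. The $x$-derivatives give $A_j\zeta_{j+2}=0$ for all $j$. The $\xi$-derivatives show that $\zeta_j\zeta_{j+1}-A_j$ has a value independent of $j$. If this value is zero, then $P(z)=P'(z)=0$. If it is not, then $\zeta_1\zeta_2\ne0$, so all $A_j$ vanish and all $\zeta_j$ are equal. In both cases $P$ has a multiple root, which is a contradiction.

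By the implicit function theorem, $T_\lambda$ is a single graph with bounded derivatives in a ball of fixed radius about each of its points. The flow times $t=(t_1,t_2)$ of $\mathcal H$ and $\mathcal H_3$ give a uniformly non-degenerate parametrization $(x(t),\xi(t))$, with bounded derivatives of every positive order, and $d\nu=dt$. Moreover, each $\lambda$-derivative of $\int f\,d\nu$ is an integral of $f$ and its derivatives with bounded coefficients.

**Actions.** Let $J_i$ be the area enclosed by $\Gamma_i$, and put $I_i=J_i/\Lambda$. The shape of $\Gamma_i$ gives $I_i=\lambda_i-\lambda_{i+1}+O(\Lambda^{-1})$. All $\lambda$-derivatives of $I_i$ are bounded, because $\Gamma_i$ has length $O(\Lambda)$ and its defining gradient is bounded below.

We use the interpolation inequality $\|f\|_{C^r}\le C\|f\|_{C^0}^{1-r/r'}\|f\|_{C^{r'}}^{r/r'}$. It shows that a function of size $O(\Lambda^{-1})$, all of whose derivatives are $O(\Lambda)$, tends to zero with all derivatives. Therefore, with all derivatives,

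$$I_i\to\lambda_i-\lambda_{i+1},\qquad \mathcal E(I)\to\tfrac13(I_1^2+I_1I_2+I_2^2). \tag{17}$$

By the Liouville-Arnold theorem, the periods in $t$ are $\partial J_i/\partial(\mathcal H,\mathcal H_3)$. The period matrix is thus $\Lambda$ times a bounded matrix with bounded inverse. In the corresponding angles $\vartheta\in\mathbb R^2/\mathbb Z^2$, we have $\partial_{t_1}=\Lambda^{-1}\omega\cdot\partial_\vartheta$, where $\omega=\partial_I\mathcal E$.

**The average of $W$.** We show that, with all derivatives,

$$\overline W(\lambda)\to w(\lambda)=-\frac1{12}\sum_j\lambda_j\log(\lambda_{j+1}-\lambda_{j+2})^2. \tag{18}$$

The cyclic shift of the particles preserves $T_\lambda$ and $\nu$. Hence $\overline{\xi_3}=0$ and $\overline W=-\frac14\overline{\xi_3\log A_1}$. By Eq. (15), $\xi_3=-y_1-y_2$ and

$$\log A_1=\log(y_1-y_2)^2-L(\phi_1-\phi_2),\qquad L(\phi)=2\log\left(2\cosh\tfrac\phi2\right)=|\phi|+O(e^{-|\phi|}).$$

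Put $\Delta=\prod_{i<j}(\lambda_i-\lambda_j)$. The measure $\nu$ concentrates where $(y_1,y_2)$ is near a pair $(\lambda_i,\lambda_j)$ with $i<j$. Each of these three pairs has the same weight $\Lambda^2(\lambda_i-\lambda_j)/|P'(\lambda_i)P'(\lambda_j)|=\Lambda^2/\Delta$, with errors $O(\Lambda)$. The first term of $\log A_1$ therefore contributes $w+O(\Lambda^{-1})$ to $\overline W$.

For the second term, the shape of $\Gamma_i$ and its symmetry in $\phi$ give, for $m=0,2$,

$$\int_{\Gamma_i}y^mf(\phi)\,d\tau_i=u_{im}\int_{-\Lambda/2}^{\Lambda/2}f\,d\phi+b_{im}\left[f(\tfrac\Lambda2)+f(-\tfrac\Lambda2)\right]+O(\sup|f'|). \tag{19}$$

Here $u_{im}=\sum_{l=i,i+1}\lambda_l^m/|P'(\lambda_l)|$, and $b_{im}=O(1)$ does not depend on $f$. Set

$$c_1=u_{12}u_{20}-u_{10}u_{22},\qquad c_2=u_{12}b_{20}+b_{12}u_{20}-u_{10}b_{22}-b_{10}u_{22}.$$

Applying Eq. (19) in both variables yields

$$\iint(y_1^2-y_2^2)\,d\tau_1d\tau_2=c_1\Lambda^2+2c_2\Lambda+O(1),$$

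$$\iint(y_1^2-y_2^2)L(\phi_1-\phi_2)\,d\tau_1d\tau_2=\tfrac13c_1\Lambda^3+c_2\Lambda^2+O(\Lambda).$$

The first integral vanishes because $\overline{\xi_3}=0$. Since $c_1$ is independent of $\Lambda$, it follows that $c_1=0$ and $c_2=O(\Lambda^{-1})$. The second integral is then $O(\Lambda)$, so $\overline W=w+O(\Lambda^{-1})$. All $\lambda$-derivatives of $\overline W$ are $O(\Lambda)$, and interpolation gives Eq. (18).

Finally, write $\lambda_j=\sqrt{4\mathcal E/3}\,\cos(\theta-2\pi(j-1)/3)$ with $0<\theta<\pi/3$. Then $dI_1dI_2=(\sqrt3+o(1))\,d\mathcal E\,d\theta$. With $s_1=\sin\theta$ and $s_2=\sin(\pi/3-\theta)$, differentiation gives

$$\partial_\theta w=-\frac{\sqrt{\mathcal E}}{3\sqrt3}\left[\frac1{s_1}+\frac1{s_2}-\frac1{s_1+s_2}+s_1\log\frac{s_1+s_2}{s_1}+s_2\log\frac{s_1+s_2}{s_2}\right]<0. \tag{20}$$

Also, $w=0$ at $\theta=\pi/6$. Distinct tori of equal energy thus respond to the loss-gain at distinct rates.

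### B. General Hamiltonian

#### 1. Energy levels and wave functions

We quantize the tori by

$$I(\lambda_n)=\ell\,(n_1+\tfrac12,\ n_2+\tfrac12),\qquad \ell=2\pi h/\Lambda,\qquad n\in\mathbb Z^2. \tag{21}$$

Note that $\rho E=\pi/(\sqrt3\,\ell^2)$. Consider a compact sector $\Sigma=\{\mathcal E'\le\mathcal E\le\mathcal E'',\ \theta\in\Theta\}$ inside the chamber, and put $f_\Theta=3|\Theta|/\pi$. It contains $(f_\Theta(\mathcal E''-\mathcal E')+o(1))\rho E$ points $\lambda_n$.

Call $n$ *non-resonant* if

$$|j\cdot\omega(\lambda_n)|\ge\Lambda^{-1}|j|^{-2}\qquad\text{for all } j\in\mathbb Z^2\text{ with } 0<|j|\le h^{-1/3}. \tag{22}$$

By Eq. (17), the vectors $\omega(\lambda_n)$ are bounded and $c\ell$-separated. Each $j$ therefore excludes $O(\ell^{-2}(\Lambda^{-1}|j|^{-3}+\ell))$ labels, and the total excluded is $o(\rho E)$. Let $\mathcal L(\Sigma)$ be the set of non-resonant labels in $\Sigma$. It does not depend on $\gamma$.

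For $n\in\mathcal L(\Sigma)$ we construct a quasimode [19] as a superposition of Gaussians [20]. Since the torus grows with $E$, we keep track of uniformity. Call a function *tame* if each of its $C^r$ norms is bounded by a power of $\Lambda$. For tame $f$ on the torus, truncating the Fourier series at $|j|=h^{-1/3}$ and using Eq. (22) gives a tame solution of $\partial_{t_1}u=f-\overline f+O(h^\infty)$.

Use orthonormal coordinates on $\mathfrak a$. Let $\eta=x-x(t)$, and let $\chi$ be a fixed cutoff equal to one near $\eta=0$. Define

$$\mathcal Ku(x)=\int_{T_{\lambda_n}}e^{i\Phi/h}\chi(\eta)\sqrt{\det Z}\;u(t)\,dt, \tag{23}$$

where

$$\Phi=\int^t\xi\cdot dx+\xi(t)\cdot\eta+\tfrac i2|\eta|^2,\qquad Z=\partial_t(\xi-ix).$$

Because the torus is Lagrangian, $Z^\dagger Z$ is its induced metric, so $Z^{-1}$ is bounded. Each $\Gamma_i$ has Maslov index $\pm2$, and the canonical transformation (15) preserves this index because its domain is contractible. Hence $\sqrt{\det Z}$ changes sign around $\Gamma_i$. By Eq. (21), so does $e^{i\Phi/h}$, and the integrand is single valued.

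Since $\partial_t\Phi=Z^T\eta$,

$$\eta\,e^{i\Phi/h}=-ih\,(Z^T)^{-1}\partial_te^{i\Phi/h}. \tag{24}$$

Repeated integration by parts thus converts a monomial of degree $d$ in $\eta$ into $\eta$-independent terms with integer powers $h^l$, $l\ge d/2$. Derivatives of $\chi$ give exponentially small errors.

Applied to $e^{i\Phi/h}$, the operator $h^2H_{\rm eff}-\mathcal E$ produces the factor

$$-\partial_{t_1}\Phi+\tfrac12\eta\cdot(V''-1)\eta+h+h\gamma W+\cdots,$$

where the omitted terms contain $\eta^3$, $h\eta$ or $h^2$. The first term acts on the amplitude as $-ih\partial_{t_1}$. At order $h$, the second gives $-\frac{ih}2\operatorname{tr}[(V''-1)\,\partial_tx\,Z^{-1}]$. Hamilton's equations imply $\partial_{t_1}Z=-(V''-1)\partial_tx-iZ$, so the derivative of $\sqrt{\det Z}$ cancels both this trace and the term $h$. Taylor expansion in $\eta$ now gives, for tame $u$ and any $M$,

$$(h^2H_{\rm eff}-\mathcal E)\mathcal Ku=\mathcal K\sum_{j=1}^Mh^jD_ju+O_{L^2}(h^{M+1}\Lambda^C),\qquad D_1=-i\partial_{t_1}+\gamma W. \tag{25}$$

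The $D_j$ are differential operators with tame coefficients, polynomial in $\gamma$.

Choose a real tame $\beta$ with $\partial_{t_1}\beta=W-\overline W+O(h^\infty)$, and put $\widetilde D_j=e^{i\gamma\beta}D_je^{-i\gamma\beta}$. These operators are again tame and polynomial in $\gamma$. We seek an amplitude $u=e^{-i\gamma\beta}\sum_{j<M}h^ju_j$ with $u_0=1$, and an eigenvalue $\mathcal E+h\gamma\overline W+\sum_{j=2}^Mh^jm_j$. The successive equations are

$$i\partial_{t_1}u_j=\sum_{l=2}^{j+1}(\widetilde D_l-m_l)u_{j+1-l},\qquad 1\le j<M.$$

At each step we choose $m_{j+1}$ so that the right side has zero mean, and solve up to $O(h^\infty)$. All $u_j$ and $m_j$ are polynomials in $\gamma$ with tame coefficients.

To bound the norm from below, pair $\mathcal Ku$ with the Gaussian $e^{i\Phi(\cdot,t^0)/h}$ at one point $t^0$. This Gaussian has norm $\sqrt{\pi h}$. Its overlap with the Gaussian at $t$ has modulus $\pi he^{-r^2/4h}$, where $r$ is the phase-space distance, and phase $O(|t-t^0|^3/h)$ near $t^0$. Since $u$ is tame and $|u|=1+o(1)$, the pairing has modulus at least $ch^2$. Hence $\|\mathcal Ku\|\ge ch^{3/2}$.

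Take $M$ large and keep the real part of the eigenvalue, which cannot increase the residual. We obtain normalized functions $\psi_n\in C_0^\infty$ with $\|(H_{\rm eff}-\mu_n)\psi_n\|\le h^{10}$, where

$$\mu_n(\gamma)=E\,\mathcal E(\lambda_n)+\gamma\sqrt E\;\overline W(\lambda_n)+R_n(\gamma),\qquad |R_n|+|\partial_\gamma R_n|\le\Lambda^C. \tag{26}$$

The first term is the semi-classical level of the ordinary Toda lattice. The second is a Zeeman-type shift, given asymptotically by Eq. (18). The momentum $k$ enters only through $R_n$.

**Orthogonality.** Let $n\ne m$ be non-resonant and put $d=\ell|n-m|$. If $d\le h^{4/5}$, then $|n-m|\le\Lambda h^{-1/5}$. Eqs. (22) and (26), with Taylor's formula, give

$$h^2|\mu_n-\mu_m|\ge\frac{\ell}{\Lambda|n-m|^2}-C(d^2+hd+h^2\Lambda^C)\ge c\Lambda^{-4}h^{7/5}. \tag{27}$$

Thus $|\mu_n-\mu_m|\ge1$, and self-adjointness gives $(\psi_n,\psi_m)=O(h^{10})$.

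If $d>h^{4/5}$, one of $\mathcal H$ and $\mathcal H_3$ takes values $o_n,o_m$ on the two tori with $|o_n-o_m|\ge ch^{4/5}$. Let $\mathcal O$ be the corresponding symmetric differential operator. The symbol of $\mathcal O-o_n$ vanishes on $T_{\lambda_n}$. By Eq. (24), each application to $\psi_n$ gains a factor $h$ and leaves an amplitude tame in $(t,\eta)$. Hence $\|(\mathcal O-o_n)^r\psi_n\|=O(h^{r-2})$. Expanding

$$(o_m-o_n)^r=[(\mathcal O-o_n)-(\mathcal O-o_m)]^r$$

between the two states gives $(\psi_n,\psi_m)=O(h^{r/5-4})$. This is again $O(h^{10})$ for large $r$.

**Matching with the true levels.** There are fewer than $h^{-3}$ labels. Consider a connected component of the union of the intervals $[\mu_n-h^5,\mu_n+h^5]$. Its length is less than $h$. Spectral projection onto it changes each of its quasimodes by at most $h^5$. The Gram matrix of the projections differs from the identity by entries $O(h^5)$, so it is invertible. The component therefore contains at least as many levels as labels. This gives an injection $n\mapsto j(n)$ with $|E_{j(n)}-\mu_n|\le h$.

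It remains to show that few levels are missed. The exponentials dominate every polynomial on $\mathfrak a$, so for $0<\varepsilon<1$,

$$H_{\rm eff}\ge\frac{1-\varepsilon}2|p|^2+\frac a2\sum_je^{\alpha_j\cdot x}-C_\varepsilon.$$

Cover the triangle $\{\alpha_j\cdot x\le\log(4E/a)\}$, whose area is $(2\pi+o(1))\rho$, by unit squares of a grid, and impose Neumann conditions. The exterior contributes no level below $E$. Each square contributes at most $(1+o(1))E/(2\pi(1-\varepsilon))$. Thus $\mathcal N(E)\le(1+o(1))\rho E$.

On the other hand, the sector $\Sigma_\delta=\{\delta\le\mathcal E\le1-\delta,\ \delta\le\theta\le\pi/3-\delta\}$ supplies $(1-O(\delta))\rho E$ matched levels below $E$. Letting $\delta\to0$ sufficiently slowly as $E\to\infty$ proves Theorem 2(a).

#### 2. Pair correlation

We show that, for every fixed sector and every $s>0$,

$$\Big\langle\#\{(n,m)\in\mathcal L(\Sigma)^2:\ n\ne m,\ \rho|\mu_n-\mu_m|\le s\}\Big\rangle=(2sf_\Theta+o(1))\,\#\mathcal L(\Sigma). \tag{28}$$

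By Eq. (26), only pairs with $z=(\mathcal E_m-\mathcal E_n)/h=O(1)$ contribute. Fix a small $\varepsilon>0$.

**Pairs with $|\theta_m-\theta_n|\ge\varepsilon$.** Include the resonant labels temporarily, with $R_n=0$, and fix $n$. A rectangle in $(z,\theta)$ corresponds to a region of the $I$-plane with area of order $h$ and bounded perimeter. It contains $\text{area}/\ell^2+O(1/\ell)$ lattice points. The relative error is $O(\ell/h)=O(1/\Lambda)$. Hence the points $(z,\theta_m)$ equidistribute with density $3\rho/(\pi h)$, uniformly in $n$.

Put $\Delta w=w(\mathcal E_n,\theta_m)-w(\mathcal E_n,\theta_n)$. By Eq. (20), $|\Delta w|\ge c\varepsilon$. Moreover,

$$h(\mu_m-\mu_n)=z+\gamma\,\Delta w+o(1)\qquad\text{in }C^1(\Omega).$$

The set of $\gamma$ on which the pair is counted has length at most $(1+o(1))\,2sh/(\rho|\Delta w|)$. This value is attained when $-z/\Delta w$ lies a fixed distance inside $\Omega$, and the set is empty when it lies a fixed distance outside. The sum over $m$ is therefore a Riemann sum for

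$$\frac1{|\Omega|}\iint\frac{3\rho}{\pi h}\,\frac{2sh}{\rho|\Delta w|}\,\mathbf 1[-z/\Delta w\in\Omega]\,dz\,d\theta=2s\,(f_\Theta+O(\varepsilon)).$$

Each label has $O(\rho/h)$ partners, each of weight $O_\varepsilon(h/\rho)$. The resonant labels, and those within $O(h)$ of the energy boundaries of $\Sigma$, thus affect the total by only $o(\rho E)$.

**Pairs with $|\theta_m-\theta_n|<\varepsilon$.** Here $d=\ell|m-n|\le C\varepsilon$. Eq. (27) excludes $d\le h^{4/5}$. For larger $d$, a contributing pair must satisfy

$$|\mathcal E_m-\mathcal E_n|\le Chd. \tag{29}$$

Then $|\theta_m-\theta_n|\ge cd$, and Eqs. (18), (20) and (26) give $|\partial_\gamma(\mu_m-\mu_n)|\ge cd/h$. The pair has weight at most $Csh/(\rho d)$.

Fix $j=m-n$. By Eq. (17), one partial derivative of $I\mapsto\mathcal E(I+\ell j)-\mathcal E(I)$ has constant sign and modulus at least $cd$. Each of the $O(1/\ell)$ lattice rows in that direction contains $O(h/\ell)$ solutions of Eq. (29). The total contribution is at most

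$$C\sum_{0<|j|\le C\varepsilon/\ell}\frac h{\ell^2}\,\frac{sh}{\rho\,\ell|j|}=O(s\varepsilon\rho E).$$

Letting $E\to\infty$ and then $\varepsilon\to0$ proves Eq. (28).

Since $\rho h\to0$, Eq. (28) also holds for the matched true levels. Apply it to $\Sigma_\delta$, and let $\delta\to0$ slowly enough that the asymptotics hold for every rational $s$. Monotonicity extends them to all $s$, which proves Theorem 2(b). All but $o(\rho E)$ of the spacings join two regular levels, so the upper bound in Eq. (12) follows as well.

#### 3. Level crossings & spacing distribution

A pair correlation does not by itself bound the number of small spacings from below, since rare large clusters could carry many of the pairs. We obtain the lower bound by counting crossings of the curves $\mu_n(\gamma)$.

Take two sectors $\Sigma_\pm$ with $\frac12\le\mathcal E\le\frac34$ and

$$\Theta_+=[\tfrac\pi{24},\tfrac\pi8],\qquad \Theta_-=[\tfrac{5\pi}{24},\tfrac{7\pi}{24}].$$

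Both have $f_\Theta=1/4$. Plot $\rho\mu_n$ against the "time" $\rho\gamma/h$. The slopes are $w(\lambda_n)+o(1)$. By Eq. (20), they lie in $[v_0,v_1]$ for $\Sigma_+$ and in $[-v_1,-v_0]$ for $\Sigma_-$, with absolute constants $0<v_0<v_1$.

Choose a point uniformly in the rectangle $(\rho/h)\Omega\times[\rho E/2,\,3\rho E/4]$. Let $M_\pm$ count the curves of $\Sigma_\pm$ meeting the vertical segment of length $16$ above it. The mean of $M_\pm$ tends to $4$. Integrating Eq. (28) over $0\le s\le16$ shows that the mean of $M_\pm(M_\pm-1)$ is at most $16+o(1)$. By the Cauchy-Schwarz inequality, $M_\pm\ge1$ with probability at least $16/20-o(1)$. Both families are therefore present with probability at least $3/5-o(1)$.

Two such curves from opposite families cross within time $8/v_0$, forward or backward. Discarding strips of bounded width at the sides, we conclude that at least half of the rectangle lies within an absolute distance of a crossing. Choose a maximal set of these crossings with mutual distances at least $C_1$, a large absolute constant. Its cardinality is at least $c_*$ times the area of the rectangle, with $c_*>0$ absolute.

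After each chosen crossing, the two curves are between $s/4$ and $s/2$ apart for a time of at least $s/(8v_1)$. This happens within time $1/(4v_0)$ of the crossing. Each curve lies within $\rho h=o(1)$ of an unfolded true level. At these times there are thus two distinct true levels within $s$ of each other, and hence a spacing of at most $s$ between them. For large $C_1$, different crossings give different spacings at any given time. Integrating over time yields

$$\liminf\,\langle F_E(s)\rangle\ge\frac{c_*}{32v_1}\,s,$$

which completes Eq. (12).

The constant does not depend on $\Omega$, and $0\le F_E\le1+o(1)$. Approximation by finite unions of intervals therefore extends the lower bound to averages over any bounded set of positive measure. A Wigner-Dyson law has cumulative distribution $O(s^2)$ at small $s$, so it cannot be the limit on such a set. This proves Theorem 2(c). ∎

The upper bound in Eq. (12) also identifies the wave functions. On average over $\gamma$, all but $o(\rho E)$ of the levels are regular and more than $2h$ from both neighbours. For such a level, the rest of the spectrum is at least $h$ from $\mu_n$. Its eigenfunction therefore equals $\psi_n$ up to a phase and an $L^2$ error $O(h^9)$, and is concentrated on a single torus of the ordinary Toda lattice.

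## IV. Conclusions & Discussions

We have shown that the quantum Toda lattice (1) with BLG and VMC has no integrable phase at $\gamma\ne0$ for any $N\ge3$, in the usual sense of commuting differential operators. In particular, the third integral sought in Ref. [8] does not exist at any order in the momenta. The proof for $H_{\rm eff}$ applies unchanged to any non-zero constant magnetic field and any polynomial external potential.

For three particles, asymptotically all levels are nevertheless regular at every $\gamma$. After averaging over an arbitrarily short interval of $\gamma$, their pair correlation is Poisson and the full spectrum shows no level repulsion. This includes the parameters $a=b=1$ and $k=0,1$ of Ref. [8], on both sides of $\gamma=3/2$.

There is no conflict with the histograms of Ref. [8], which describe a finite part of the spectrum. Our results show that the Poisson-like histograms do not come from an exact differential integral, and that the Wigner-like ones cannot persist to arbitrarily high energy on any set of $\gamma$ of positive measure.

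Some questions remain open. We have not proved the full spacing law $e^{-s}$, nor the pair correlation at an individual value of $\gamma$. We have not estimated the energy at which the asymptotic regime sets in; it may be very high, since several errors decay only as $1/\log E$. The level statistics for $N>3$ also remain to be determined.
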